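\documentclass[11pt]{article}

\usepackage{latexsym,geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\hX}{\mathring{X}}
\newcommand{\bH}{\overline{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{Thm}[Pro]{Theorem}

\begin{document}

\title{Subexponential Escape and Failure of Universal Power Laws for Area-Preserving Maps with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider area-preserving surface diffeomorphisms with a hole and study the decay of that part of the mass which eventually escapes. For maps without degenerate periodic points or saddle connections, this decay is shown to be slower than any exponential as soon as an elliptic periodic point, or any set of positive area, is trapped away from the hole. This proves that KAM islands are sticky for generic maps, and for the conservative H\'enon map and the standard map at all but countably many parameters. Moreover, a chaotic sea that coexists with an elliptic point is never exponentially mixing. Finally, the conjectured universal power law for Hamiltonian escape is shown to fail in the sense of Baire: in the Newhouse domain of the open system, a generic smooth map loses mass more slowly than any prescribed rate along a sequence of times.
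\end{abstract}

\section{Introduction and setting}

A dynamical system is opened by selecting a subset of phase space, the hole, and discarding each orbit when it enters this set. Since the work of Pianigiani and Yorke \cite{PY}, the basic questions have been how fast mass is lost and how the remaining mass is distributed. For expanding maps, Anosov diffeomorphisms and dispersing billiards with suitable holes, the loss is exponential and the conditioned distribution converges to a conditionally invariant measure \cite{PY,CM,DWY1}.

Demers and Fernandez \cite{DF} began the rigorous study of slower escape. They obtained polynomial rates and a singular limit for interval maps with a neutral fixed point, and they showed for general systems that subexponential escape leads to singular Ces\`aro limits. Their results have been extended in several directions \cite{DT,Su,Duv,WS}. In all these works, the source of the slow escape is part of the hypotheses: a neutral fixed point, or a tower with polynomial tails.

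The main physical example is of a different nature. A typical area-preserving map has islands of stability surrounded by chaotic motion. It was observed in the early 1980s \cite{Kar,CS} that chaotic orbits linger near the islands, so that escape times and Poincar\'e recurrences have heavy tails. This phenomenon is called stickiness. Markov tree models \cite{MO} and simulations have led to the conjecture that the recurrences of a generic map decay like $t^{-z}$, with a universal exponent $z\simeq1.57$ \cite{CK,AFM}. Universality has also been disputed \cite{WHK}, and the question appears in Dettmann's list of open problems \cite{Det}.

Little of this has been proved. Orbits near Diophantine tori stay near them for very long times \cite{MG,BFN}, but in dimension two these orbits are enclosed by other invariant curves and never escape. Lower bounds in terms of entropy and Lyapunov exponents \cite{Yo,DWY2} count all surviving points, so they say nothing when a set of positive area is trapped. We know of no proof, even for the H\'enon map, that islands prevent the escaping mass from decaying exponentially.

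Our first result, Theorem~\ref{thm:escape}, provides such a proof for every map without degenerate periodic points or saddle connections. No twist, Diophantine or hyperbolicity assumption is made. The same mechanism rules out exponential mixing in a chaotic sea (Theorem~\ref{thm:mixing}). These results apply to the H\'enon map and the standard map outside a countable set of parameters (Theorem~\ref{thm:families}). Our last result, Theorem~\ref{thm:generic}, shows that no power law, universal or not, holds for generic smooth maps in a Newhouse domain.

We do not obtain a polynomial lower bound in Theorem~\ref{thm:escape}. Also, Theorem~\ref{thm:generic} concerns Baire category, and it leaves open the possibility of a power law for Lebesgue almost every parameter of a given family.

The proofs build on several earlier ideas. For a twist map and a zone of instability bounded by an irrational circle, subexponential escape can be extracted from the connecting orbits of Le Calvez and Mather \cite{LC,Ma2} together with Arnaud's results on Lyapunov exponents \cite{Ar1,Ar2}. To our knowledge, this is the closest earlier work. In general the frontier of an island need not be a curve, and we use instead the prime end theory of \cite{Ma1,KLN,OC1}, rectangles from Pesin theory as in \cite{BCS}, and a classical construction of Birkhoff \cite{Bi}. Theorem~\ref{thm:generic} relies on the tangencies of high order of Gonchenko, Turaev and Shilnikov \cite{GST}. Creating flat periodic points by composing H\'enon-like maps is an idea of \cite{Tu,GST,GT}; the new point here is to connect such a point to the hole.

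\subsection{Setting}
\label{setting}

Let $X$ be a closed connected oriented Riemannian surface with area $m$, normalized so that $m(X)=1$. Let $T$ be a $C^2$ diffeomorphism of $X$ that preserves area and orientation. The hole $H$ is any nonempty open set. For $t\geq0$, define
\[
\hX^t=\bigcap_{i=0}^tT^{-i}(X\setminus H),\qquad
\Omega=\bigcap_{i\in\Z}T^{-i}(X\setminus H),\qquad U=X\setminus\Omega .
\]
The survivor set $\Omega$ is compact and invariant. By Poincar\'e recurrence, almost every point of $U$ enters $H$ in the future. The quantities of interest are
\[
P(t)=m(\hX^t\cap U)=m(\hX^t)-m(\Omega)\qquad\text{and}\qquad R(t)=m(H\cap T^{-1}\hX^t).
\]
Thus $P(t)$ is the mass that escapes, but only after time $t$, and $R(t)$ is the tail of the return time to $H$. Invariance of $m$ gives $R(t)=P(t)-P(t+1)$. Both sequences decrease to $0$. When $P(t)>0$, the conditioned distribution at time $t$ is
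\[
\mu_t=\frac{T^t_*(m|_{\hX^t\cap U})}{P(t)} .
\]

For an invariant probability measure $\nu$, the largest Lyapunov exponent is
\[
\lambda(\nu)=\lim_{N\to+\infty}\nu(\lambda_N),\qquad\text{where}\quad \lambda_N(x)=\frac1N\log\|DT^N(x)\|\geq0 .
\]
A \emph{chaotic sea} is an ergodic probability measure $\mu\ll m$ with $\lambda(\mu)>0$.

A hyperbolic periodic point is called a saddle. Its four \emph{branches} are the halves of its stable and unstable manifolds. A \emph{saddle connection} is an unstable branch that is also a stable branch, possibly of another saddle. We say that $T$ is \emph{nondegenerate} on a set $Y$ if $Y$ contains no saddle connection and no periodic point of $Y$ has a root of unity as a multiplier. Nondegeneracy on all of $X$ is generic in every $C^r$ topology \cite{Ro}.

A \emph{continuum} is a nonempty compact connected set. It is periodic if some iterate of $T$ maps it onto itself. Finally, we need to express that some trapped region is not cut by the hole. We call \emph{enclave} a compact invariant set $\Omega'$ that is a union of connected components of $\Omega$ and is disjoint from $\bH$.

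\section{Statement of Results}

\subsection{Results for open systems with trapped mass}

Our first result shows that a mixed phase space is incompatible with exponential escape.

\begin{Thm}
\label{thm:escape}
Let $\Omega'$ be an enclave such that $T$ is nondegenerate on $\partial\Omega'$. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] $m(\Omega')>0$;
\item[(b)] $\Omega'$ carries an invariant probability measure with zero Lyapunov exponent, as is the case if it contains an elliptic periodic point;
\item[(c)] $\Omega'$ contains a periodic continuum with more than one point.
\end{enumerate}
Then
\[
\lim_{t\to+\infty}\frac{\log P(t)}{t}=\lim_{t\to+\infty}\frac{\log R(t)}{t}=0 .
\]
Moreover, every weak limit point of $\frac1t\sum_{k=0}^{t-1}\mu_k$ is $T$-invariant and supported on $\Omega$.
\end{Thm}

The proof is given in Section~\ref{escape}. The last statement is the singular behavior found in \cite{DF}. In particular, if $\mu_t$ converges, then its limit is invariant and never reaches the hole.

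Saddle connections must be excluded. Consider the time-one map of the Hamiltonian $\frac12y^2+\frac13x^3-x$, with the exterior of a large disc as the hole. The region bounded by the homoclinic loop is an enclave of positive area, and the escape is exponential. Some condition on the position of the hole is also needed, since $P\equiv0$ when $H$ is invariant.

Enclaves occur in the two usual situations. In a scattering problem, $H$ is the exterior of a region whose interior contains all bounded orbits, and $\Omega$ itself is an enclave. The second situation is that of a small hole placed in a chaotic region.

\begin{Pro}
\label{pro:holes}
Let $\nu$ be a non-atomic ergodic measure with $\lambda(\nu)>0$, and let $O$ be a periodic orbit. For $\nu$-almost every $x$ and every hole $H\ni x$ of sufficiently small diameter, $O$ is contained in an enclave.
\end{Pro}

Here $\nu$ may be a chaotic sea or may be carried by a horseshoe. Hence a single elliptic orbit of a nondegenerate map, however far away, makes the escape through all these holes subexponential.

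Our next result concerns the closed system. Given a chaotic sea $\mu$ and $r\geq1$, let
\[
C_r(t)=\sup\left\{|\mu(f\cdot g\circ T^t)-\mu(f)\mu(g)|\ :\ \|f\|_{C^r}\leq1,\ \|g\|_{C^r}\leq1\right\}.
\]

\begin{Thm}
\label{thm:mixing}
Let $T$ be nondegenerate on $X$ and let $\mu$ be a chaotic sea. If $T$ has an elliptic periodic point, or if $\supp\mu\neq X$, then for every $r\geq1$,
\[
\lim_{t\to+\infty}\frac{\log C_r(t)}{t}=0 .
\]
\end{Thm}

\subsection{The H\'enon and standard families}

Most numerical studies of stickiness use the conservative H\'enon map of $\R^2$ or the standard map of $(\R/2\pi\Z)^2$,
\[
T_a(x,y)=(y,\,a-x-y^2),\qquad T_k(x,y)=(x+y+k\sin x,\,y+k\sin x).
\]

\begin{Thm}
\label{thm:families}
\begin{enumerate}
\item[(a)] For all but countably many $a$, the H\'enon map is nondegenerate on $\R^2$. Suppose that for such an $a$ the set of bounded orbits has positive area or contains an elliptic periodic point; the latter holds if $-1<a<3$. Let $B$ be a closed disc containing this set in its interior. Then the area of the set of points that leave $B$, but only after time $t$, is $e^{-o(t)}$.
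\item[(b)] For all but countably many $k$, the standard map is nondegenerate on the torus. Suppose that for such a $k$ it has an elliptic periodic orbit $O$; this holds if $0<k<4$. Then the conclusions of Theorem~\ref{thm:escape} hold for all the holes of Proposition~\ref{pro:holes}, and no chaotic sea of $T_k$ mixes exponentially.
\end{enumerate}
\end{Thm}

Elliptic orbits also exist for an open and dense set of large $k$ \cite{Du1}, and the existence of a chaotic sea for all large $k$ has recently been announced \cite{OAI,Sl}. We do not use these facts.

\subsection{Generic open systems: Absence of a power law}

We now fix $H$ and let $T$ vary in the space of $C^\infty$ diffeomorphisms that preserve area and orientation, equipped with the $C^\infty$ topology. Let $\cT_H$ be the set of maps having a saddle $z$ such that
\begin{enumerate}
\item[(i)] $W^u(z)$ meets $H$;
\item[(ii)] $W^s(z)$ and $W^u(z)$ are tangent along an orbit whose closure is disjoint from $\bH$.
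\end{enumerate}
The \emph{Newhouse domain} $\cN_H$ of the open system is the interior of the closure of $\cT_H$. By Duarte's conservative version of Newhouse's theorem \cite{Du2}, every map in $\cT_H$ lies in the closure of $\cN_H$, and generic maps in $\cN_H$ have elliptic islands. Note that any map with a homoclinic tangency belongs to $\cT_H$ for all small holes centered at a point of $W^u(z)\setminus\{z\}$ off the tangent orbit.

\begin{Thm}
\label{thm:generic}
Let $\epsilon_t>0$ be any sequence tending to $0$. For every $T$ in a residual subset of $\cN_H$, we have $P(t)>\epsilon_t$ for infinitely many $t$.
\end{Thm}

Taking $\epsilon_t=1/\log t$, we see that a generic map in $\cN_H$ satisfies no bound of the form $P(t)\leq Ct^{-\gamma}$ or $R(t)\leq Ct^{-1-\gamma}$ with $\gamma>0$. Theorem~\ref{thm:generic} is proved in Section~\ref{generic}.

\section{Proofs}

\subsection{Preliminary estimates}

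We write $u_t\gtrsim v_t$ if $u_t\geq cv_t$ for some $c>0$ and all large $t$. Let $L=\sup\|DT\|$. For each $0\leq i<N$, cut the time interval $[0,t]$ at the times congruent to $i$ modulo $N$, apply the chain rule, and average over $i$. Since $\lambda_N\geq0$, this gives
\begin{equation}
\label{eq:chain}
\log\|DT^t(x)\|\leq\sum_{j=0}^{t-1}\lambda_N(T^jx)+2N\log L .
\end{equation}
Consequently, if $t_n\to+\infty$, then
\begin{equation}
\label{eq:empirical}
\frac1{t_n}\sum_{j=0}^{t_n-1}\delta_{T^jx_n}\to\nu\quad\Longrightarrow\quad\limsup_{n\to+\infty}\lambda_{t_n}(x_n)\leq\lambda(\nu).
\end{equation}
In particular, if all invariant measures on a compact invariant set $Z$ have zero exponent, then $\max_Z\lambda_N\to0$.

\begin{Lem}
\label{lem:slow}
Fix $N\geq1$ and $\ve>0$, and call an orbit segment $w,\ldots,T^tw$ \emph{slow} if $\sum_{j<t}\lambda_N(T^jw)\leq\ve t$.
\begin{enumerate}
\item[(a)] Let $\eta>0$ be sufficiently small. If the segment is slow and $\dist(x,w)\leq\eta L^{-2N}e^{-2\ve t}$, then $\dist(T^jx,T^jw)\leq\eta$ for $0\leq j\leq t$.
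\item[(b)] Let $Y\subset X\setminus\bH$ and $\Xi\subset U$ be compact. If for every large $t$ there is a slow segment of length $t$ that lies in $Y$ and meets $\Xi$, then $R(t)\gtrsim e^{-4\ve t}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) Take $\eta$ so small that $\lambda_N$ varies by at most $\ve$ between points at distance at most $\eta$. Let $B$ be the ball of radius $\eta L^{-2N}e^{-2\ve t}$ about $w$. If the claim holds on $B$ for all $j<s$, where $s\leq t$, then \eqref{eq:chain} gives $\|DT^s\|\leq L^{2N}e^{2\ve t}$ on $B$. Hence it holds for $j=s$.

(b) Take $\eta<\dist(Y,\bH)$ so small that the closed $\eta$-neighborhood of $\Xi$ lies in $U$. By compactness, this neighborhood lies in $\bigcup_{|i|\leq n}T^iH$ for some $n$. By (a), every point of $B$ avoids $H$ during $[0,t]$ and visits $H$ during $[-n,t+n]$. Thus $B\subset\hX^t\setminus T^n\hX^{t+2n}$. Since $T^n\hX^{t+2n}\subset\hX^t$,
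\[
e^{-4\ve t}\lesssim m(B)\leq P(t)-P(t+2n)\leq2nR(t).\qedhere
\]
\end{proof}

We next recall three facts from Pesin theory, for a non-atomic ergodic measure $\nu$ with $\lambda(\nu)>0$.
\begin{enumerate}
\item[(P1)] There are compact sets $\Pi$, of measure arbitrarily close to $1$, whose points have local stable and unstable manifolds of uniform size. These arcs, called plaques, vary continuously in the $C^1$ topology and are uniformly transverse \cite{BP}.
\item[(P2)] There is a hyperbolic periodic orbit such that the stable (resp.\ unstable) plaque of almost every point is a $C^1$ limit of arcs of the stable (resp.\ unstable) manifold of this orbit. This follows from Katok's theorem \cite{Kat} and the inclination lemma; see \cite[Section 2]{BCS}.
\item[(P3)] If $\nu\ll m$, then $\Pi$ can be chosen so that
$\int_\Pi\mathrm{length}(E\cap W^*_{\rm loc}(y))\,d\nu(y)\leq C\nu(E)$
for all Borel sets $E$ and $*=s,u$. This follows from the absolute continuity of the two laminations, because $\nu$ is the normalized restriction of $m$ to its forward basin and also to its backward basin \cite{BP}. In particular, the plaques of almost every point lie in $\supp\nu$.
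\end{enumerate}

\begin{Lem}
\label{lem:rectangles}
Let $\nu$ be as above. For $\nu$-almost every $x$ and every neighborhood $D$ of $x$, the following hold.
\begin{enumerate}
\item[(a)] There is a Jordan curve around $x$ in $D$, each point of which has an orbit that accumulates on $x$. If $\nu\ll m$, this curve can be chosen in $\supp\nu$.
\item[(b)] There is a Jordan curve around $x$ in $D$ made of four arcs, each contained in a branch of a saddle.
\item[(c)] If $\nu\ll m$, there are a neighborhood $D'$ of $x$ and $c>0$ with the following property. If a continuum $\Gamma$ meets both $D'$ and $X\setminus D$, then the $\rho$-neighborhood of $\Gamma\cap D$ has $\nu$-measure at least $c\rho$ for all small $\rho$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that all points of $\Pi$ satisfy (P2) and are generic for $\nu$ in both time directions. Dividing $\Pi$ into small pieces, we may also assume that it lies in a box which the stable plaques cross horizontally and the unstable plaques cross vertically.

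Within the box, two stable plaques are equal or disjoint, so they can be labelled by their height on the center line. The distribution of this label under $\nu|_\Pi$ has no atoms. Indeed, the forward images of a plaque of positive measure would shrink to points and produce an atom of $\nu$. For a non-atomic measure on the line, almost every point has positive mass in each of its one-sided neighborhoods. The same remarks apply to unstable plaques.

Hence for almost every $x\in\Pi$ there are sets $\Pi_1,\ldots,\Pi_4\subset\Pi$ of positive measure with the following property. The stable plaques of any $y_1\in\Pi_1$, $y_2\in\Pi_2$ and the unstable plaques of any $y_3\in\Pi_3$, $y_4\in\Pi_4$ bound a rectangle that lies in the interior of $D$ and contains a fixed neighborhood $D'$ of $x$.

Each point on the boundary of such a rectangle is forward or backward asymptotic to a generic orbit. This proves (a). For (b), shrink $D$ so that it misses the periodic orbit in (P2), and replace the four sides by nearby arcs of its invariant manifolds.

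In (c), $\Gamma$ meets the boundary of every rectangle. So for some $i$, the set $\Gamma\cap D$ meets the relevant plaque of \emph{every} point of $\Pi_i$; otherwise four plaques could be chosen to avoid it. Each of these plaques has length at least $\rho$ in the $\rho$-neighborhood of $\Gamma\cap D$, and (P3) concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:holes}]
Take a curve as in Lemma~\ref{lem:rectangles}(a), bounding a closed disc $D$ disjoint from $O$. If $x\in H$ and $\bH\subset D$, then $\partial D\subset U$ and $O\subset\Omega$. The finitely many components of $\Omega$ that meet $O$ cannot cross $\partial D$, so their union is an enclave.
\end{proof}

\subsection{The frontier of an island}

In this section, $K\neq X$ is a periodic continuum and $V$ is a component of $X\setminus K$. Since $m(V)>0$, the domain $V$ is periodic. Hence
\[
Z=\bigcup_{i\in\Z}T^i(\partial V)
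\]
is compact and invariant.

We shall use the following facts about prime ends. When $K$ has more than one point, $V$ has finitely many ends \cite[Lemma 2.3]{Ma1}. Each end $b$ accumulates on a continuum $Z(b)$ with more than one point, and $\partial V=\bigcup_bZ(b)$. An iterate of $T$ that fixes $V$ and $b$ acts on the circle of prime ends at $b$; see \cite[Section 2]{OC1}. The three results below are stated for such an iterate.
\begin{enumerate}
\item[(T1)] If a branch of a saddle meets $K$, then it is contained in $K$ (the accumulation lemma, \cite{Ma1,OC2}).
\item[(T2)] Suppose that every fixed point in $\partial V$ is a saddle, or has a derivative conjugate to a rotation by a nonzero angle. If some prime end is fixed, then $\partial V$ contains a saddle connection \cite[Theorem 1.2(1)]{OC1}.
\item[(T3)] If the rotation number on the circle of prime ends at $b$ is irrational, then either $Z(b)$ contains no periodic point, or $Z(b)$ is cellular (a nested intersection of discs) and contains exactly one periodic point \cite[Section 7]{KLN}.
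\end{enumerate}

\begin{Pro}
\label{pro:frontier}
If $K$ has more than one point and $T$ is nondegenerate on $\partial V$, then every invariant measure on $Z$ has zero Lyapunov exponent.
\end{Pro}

\begin{proof}
Replacing $T$ by an iterate, we may assume that it fixes $K$, $V$ and every end of $V$. An ergodic measure with positive exponent is either carried by the orbit of a saddle or non-atomic. We exclude both cases.

\medskip\noindent
{\em Case I. Saddles.} By (T2) applied to all iterates, there are no periodic prime ends, so all rotation numbers are irrational. Suppose that $Z(b)$ contains a saddle $z$. By (T3), $Z(b)$ is cellular and $z$ is its only periodic point. Passing to $T^2$, we may assume that $z$ has positive eigenvalues, and hence fixed point index $-1$.

Take a collar of the end $b$, with frontier $\gamma\cup Z(b)$ where $\gamma\subset V$ is a closed curve. Let $D\supset Z(b)$ be an open disc disjoint from $\gamma$. The set $D\setminus Z(b)$ is connected, meets the collar and misses its frontier, so it lies in the collar.

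We may therefore form a new closed surface by replacing $Z(b)$ with a closed disc bounded by the circle of prime ends, and extend $T$ radially to this disc. Both surfaces collapse onto $X/Z(b)$ by homotopy equivalences that commute with the maps, so the two maps have the same Lefschetz number. They coincide outside the replaced sets, and the circle of prime ends has no fixed point. Hence the index of $z$ equals the index of the inserted disc, which is $1$. This is a contradiction.

\medskip\noindent
{\em Case II. Non-atomic measures.} Take a typical point $x\in\partial V$ and a curve as in Lemma~\ref{lem:rectangles}(b), bounding a disc so small that it contains neither $K$ nor $V$. Since $K$ is connected and contains $x$, it meets one of the four sides. By (T1), it contains this side. It then meets the two adjacent sides, and by repeating the argument it contains the whole curve. But $V$ is connected, disjoint from $K$, and has points on both sides of the curve, which is impossible.
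\end{proof}

The next lemma is Birkhoff's construction. Here $K$ may be a single point.

\begin{Lem}
\label{lem:birkhoff}
For every $\delta>0$ there is a continuum $\Gamma\supsetneq K$ such that the forward orbit of every point of $\Gamma\setminus K$ stays within distance $\delta$ of $Z$.
\end{Lem}

\begin{proof}
Let $G=T^q$ fix $K$ and $V$. For $\eta>0$, set $Y_\eta=\{x\in K\cup V:\dist(x,K)\leq\eta\}$. This is a continuum with $m(Y_\eta)>m(K)$. Let $Y=Y_{\delta L^{-q}}$, and let $\Gamma_n$ be the component of $\bigcap_{j=0}^nG^{-j}Y$ that contains $K$. Each $\Gamma_n$ contains some $Y_\eta$, so $m(\Gamma_n)>m(K)$.

The intersection $\Gamma=\bigcap_n\Gamma_n$ is a continuum containing $K$. Its points outside $K$ have the required property, because $\dist(x,K)=\dist(x,\partial V)$ for $x\in V$.

Suppose that $\Gamma=K$. Then $G^{-1}\Gamma_n\subset Y$ for large $n$. Thus $G^{-1}\Gamma_n$ is a connected subset of $\bigcap_{j=0}^{n+1}G^{-j}Y$ containing $K$, so it lies in $\Gamma_{n+1}$. This gives $m(\Gamma_n)\leq m(\Gamma_{n+1})$ for all large $n$, which is incompatible with $m(K)<m(\Gamma_n)\to m(K)$.
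\end{proof}

\subsection{Estimating escape rates - proof of Theorem~\ref{thm:escape}}
\label{escape}

Since $R(t)\leq P(t)\leq1$, the two limits follow if we show that $R(t)\gtrsim e^{-4\ve t}$ for every $\ve>0$. We shall verify the hypothesis of Lemma~\ref{lem:slow}(b). For $x\in\Omega'$, let $K(x)$ be the component of $\Omega$ that contains $x$.

\medskip\noindent
{\em Case I. Some periodic component $K$ of $\Omega'$ has more than one point.} This includes assumption (c). Let $V$ be a component of $X\setminus K$. We have $\partial V\subset\partial K\subset\partial\Omega'$, so Proposition~\ref{pro:frontier} applies. Hence there is $N$ such that $\lambda_N<\ve$ on $Z$.

Choose $\delta$ so that the closed $\delta$-neighborhood $Y$ of $Z$ is disjoint from $\bH$ and $\lambda_N\leq\ve$ on $Y$. The continuum $\Gamma$ of Lemma~\ref{lem:birkhoff} is strictly larger than the component $K$, so it contains a point $w\in U$. The forward orbit of $w$ lies in $Y$, and Lemma~\ref{lem:slow}(b) applies with $\Xi=\{w\}$.

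\medskip\noindent
{\em Case II. Every periodic component of $\Omega'$ is a point.} Let $d(x)=\diam K(x)$. A Hausdorff limit of continua is a continuum, so $d$ is upper semicontinuous. We first claim that
\begin{equation}
\label{eq:points}
\text{if $\nu$ is ergodic on $\Omega'$ and $\lambda(\nu)>0$, then $d=0$ $\nu$-almost everywhere.}
\end{equation}
For periodic $\nu$ this is our assumption. Otherwise, suppose that $d(x)>0$ at a typical point $x$. Then $K(x)$ crosses a small curve as in Lemma~\ref{lem:rectangles}(b), so it contains a point that is forward or backward asymptotic to the orbit of a saddle. By recurrence, $d(T^nx)$ tends to $0$ in neither time direction. Thus some Hausdorff limit of the sets $T^nK(x)=K(T^nx)$ is a continuum in $\Omega'$ that has positive diameter and contains a saddle. This contradicts our assumption and proves \eqref{eq:points}.

Next, $\Omega'$ carries an ergodic measure $\nu$ with $\lambda(\nu)=0$. This is clear under (b). If it failed under (a), the exponent would be positive $m$-almost everywhere on $\Omega'$, and Pesin's ergodic decomposition \cite{BP} would give a chaotic sea carried by $\Omega'$. By (P3), its typical points would lie on arcs in $\Omega'$, contrary to \eqref{eq:points}.

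Define $\Lambda_N(x)=\max_{K(x)}\lambda_N$. The sequence $N\Lambda_N$ is subadditive, so by Kingman's theorem $\Lambda_N\to\bar\lambda:=\lim\nu(\Lambda_N)$ almost everywhere. We claim that $\bar\lambda=0$. If $d=0$ almost everywhere, then $\bar\lambda=\lambda(\nu)=0$. Otherwise $d>0$ almost everywhere, by ergodicity. Take a typical $x$ and points $y_t\in K(x)$ with $\lambda_t(y_t)=\Lambda_t(x)$. Let $\nu'$ be a limit point of $\frac1t\sum_{j<t}\delta_{T^jy_t}$. By \eqref{eq:empirical}, $\bar\lambda\leq\lambda(\nu')$. Since $d(T^jy_t)=d(T^jx)$ and the sets $\{d\geq a\}$ are closed, we have $\nu'\{d\geq a\}\geq\nu\{d\geq a\}$ for every rational $a>0$. So $d>0$ $\nu'$-almost everywhere. Applying \eqref{eq:points} to the ergodic components of $\nu'$ gives $\lambda(\nu')=0$, as claimed.

Fix $N$ with $\nu(\Lambda_N)<\ve$. Let $O_\delta(x)$ be the component containing $x$ of the open $\delta$-neighborhood of $\Omega$. As $\delta\to0$, the continua $\overline{O_\delta(x)}$ decrease to $K(x)$. By monotone convergence and the compactness of $\Omega'$, we can choose $\delta$ such that
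\[
\int\max_{\overline{O_\delta(x)}}\lambda_N\,d\nu(x)<\ve\qquad\text{and}\qquad Y:=\bigcup_{x\in\Omega'}\overline{O_\delta(x)}\ \text{ is disjoint from }\bH .
\]
Only finitely many distinct sets occur in this union, so $Y$ is compact. The boundary of each $O_\delta(x)$ lies in the compact set $\Xi=\{y:\dist(y,\Omega)=\delta\}\subset U$.

Let $x$ be typical for $\nu$. The open set $\bigcap_{j=0}^tT^{-j}O_\delta(T^jx)$ is neither empty nor all of $X$, so it has a boundary point $w$. Then $T^jw\in\overline{O_\delta(T^jx)}$ for all $0\leq j\leq t$, and $T^jw\in\Xi$ for at least one such $j$. By the ergodic theorem for $x$, this segment is slow when $t$ is large. Lemma~\ref{lem:slow}(b) applies again.

\medskip
It remains to consider the limiting distributions, for which we follow \cite{DF}. Let $\beta_k=P(k+1)/P(k)$. The measure $\mu_{k+1}$ is obtained by conditioning $T_*\mu_k$ on $X\setminus H$, a set of measure $\beta_k$. Thus, in total variation,
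\[
\sum_{k=0}^{t-1}\|T_*\mu_k-\mu_{k+1}\|=2\sum_{k=0}^{t-1}(1-\beta_k)\leq2\log\frac{P(0)}{P(t)}=o(t).
\]
Every limit point of the averages is therefore invariant. It gives no mass to the open set $H$, and hence none to $U$. \qed

\subsection{Proof of Theorem~\ref{thm:mixing}}

If $T$ has an elliptic periodic point, let $K_0$ be this point. Otherwise let $K_0$ be the closure of a component of $X\setminus\supp\mu$; such a component is periodic, having positive area.

A typical point $x$ of $\mu$ does not belong to the orbit of $K_0$. In the second case, this holds because $x$ is surrounded by arbitrarily small curves in $\supp\mu$, which the finitely many iterates of the component cannot cross. Let $D$ be a closed disc around $x$, disjoint from the orbit of $K_0$ and bounded by a curve as in Lemma~\ref{lem:rectangles}(a). Let $D'$ be given by Lemma~\ref{lem:rectangles}(c), and introduce a hole $H\ni x$ with $\bH\subset D'$.

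Then $\partial D\subset U$ and $K_0\subset\Omega$. Let $K$ be the component of $\Omega$ that contains $K_0$. It is periodic, and its iterates are disjoint from $D$. Choose a component $V$ of $X\setminus K$. All invariant measures on the corresponding set $Z$ have zero exponent: this is clear if $K$ is a single elliptic point, and follows from Proposition~\ref{pro:frontier} otherwise.

Given $\ve>0$, choose $N$ and a closed neighborhood $Y$ of $Z$, disjoint from $\bH$, on which $\lambda_N\leq\ve/2$. Lemma~\ref{lem:birkhoff} gives a continuum $\Gamma\supsetneq K$ such that the forward orbit of $\Gamma\setminus K$ lies in $Y$. As before, $\Gamma$ meets $U$, so some iterate $T^j\Gamma$ meets $H$. This iterate also contains $T^jK$, which lies outside $D$.

Let $E=T^j\Gamma\cap D\subset T^j(\Gamma\setminus K)$. All orbits starting in $E$ lie in $Y$ after $|j|$ steps, so their segments of length $t$ are slow for all large $t$, uniformly on $E$. By Lemma~\ref{lem:slow}(a), there is $c>0$ such that, with $\rho=ce^{-2\ve t}$, the image under $T^t$ of the $2\rho$-neighborhood of $E$ is disjoint from $H$.

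Let $f\geq0$ be a smooth function supported in this neighborhood, equal to $1$ on the $\rho$-neighborhood of $E$, and with $\|f\|_{C^r}\lesssim\rho^{-r}$. By Lemma~\ref{lem:rectangles}(c), $\mu(f)\gtrsim\rho$. Let $g\geq0$ be a fixed smooth function supported in $H$ with $\mu(g)>0$. Then $f\cdot g\circ T^t=0$, and therefore
\[
C_r(t)\gtrsim\rho^r\mu(f)\mu(g)\gtrsim e^{-2(r+1)\ve t}.
\]
Since $\ve$ is arbitrary and $C_r(t)$ is bounded, the theorem follows. \qed

\subsection{Proof of Theorem~\ref{thm:families}}

Ushiki's theorem \cite{Us} states that a diffeomorphism of $\R^2$ that extends to a holomorphic automorphism of $\C^2$ has no saddle connection. This applies to the iterates of $T_a$. It also applies to the standard map, since a connection on the torus lifts to a connection between fixed points of a suitable lift of an iterate. For nondegeneracy, it therefore suffices to prove the following: for each $n\geq1$ and $c\in\R$, only countably many parameters admit a fixed point of the $n$th iterate with trace $c$.

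\medskip\noindent
{\em The H\'enon map.} Such fixed points correspond to solutions of
\[
x_{j+1}+x_{j-1}+x_j^2=a,\qquad j\in\Z/n\Z .
\]
These $n$ equations define an algebraic set in $\C^{n+1}$ whose components have dimension at least $1$. On this set $\max|x_j|\leq1+\sqrt{1+|a|}$, so the projection to $a$ is proper. Each component is thus a curve on which $a$ is unbounded. As $a\to\infty$ we have $x_j^2\sim a$, so the trace is asymptotic to $\prod_j(-2x_j)$ and tends to infinity. The trace is therefore nonconstant on each component, and it takes the value $c$ finitely often.

The map $T_a$ is the composition of a shear and a rotation, both of which are time-one maps of Hamiltonian flows. Cutting off the two Hamiltonians far from $B$, we obtain an area-preserving diffeomorphism of a sphere that agrees with $T_a$ on $B$. With $H$ the complement of $B$, the survivor set is the set of bounded orbits. It is an enclave, and Theorem~\ref{thm:escape} applies. For $-1<a<3$, the fixed point $x=y=\sqrt{1+a}-1$ is elliptic. This proves (a).

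\medskip\noindent
{\em The standard map.} Let $(\Delta x)_j=x_{j+1}-2x_j+x_{j-1}$ for $j\in\Z/n\Z$. Functions and products of vectors are taken componentwise, and $\one=(1,\ldots,1)$. The equations to be considered are
\begin{equation}
\label{eq:standard}
\Delta x=k\sin x+2\pi p,\qquad\tau(k\cos x)=c,
\end{equation}
where $p\in\Z^n$ and $\tau(b)$ is the trace of the product of the matrices
$\left(\begin{smallmatrix}2+b_j&-1\\1&0\end{smallmatrix}\right)$.
The polynomial $\tau$ has degree $n$, its top-degree term is $b_1\cdots b_n$, and $\tau(0)=2$.

For real $b\neq0$, the polynomial $\kappa\mapsto\tau(\kappa b)$ is nonconstant. Indeed, $-\Delta$ is positive definite on antiperiodic sequences, so the equation $\Delta\xi=\kappa b\xi$ has a nonzero antiperiodic solution for some real $\kappa$. For this value, $\tau(\kappa b)=-2$.

A real analytic set is a countable union of connected analytic manifolds. Hence, if \eqref{eq:standard} has solutions for uncountably many $k$, there is an analytic arc of solutions $(k(s),x(s))$ with $k$ nonconstant. Along it $x$ is nonconstant as well. Otherwise $\sin x=0$, so $\cos x\neq0$, and the second equation would force $k$ to be constant.

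Let $E$ be the smallest affine subspace of $\R^n$ that contains the arc $x(s)$ and whose direction $E_0$ is rational. Let $e=\dim E\geq1$, and let $\mathbb K$ be the field generated over $\C$ by the functions $e^{ix_j(s)}$. Then $\trdeg_\C\mathbb K\leq e$. By the second equation in \eqref{eq:standard}, $k$ is algebraic over $\mathbb K$. By the first, so are all the differences $x_j-x_1$.

Ax's theorem \cite{Ax} states that $e$ analytic functions that are linearly independent over $\mathbb Q$ modulo constants generate, together with their exponentials, a field of transcendence degree at least $e+1$. It follows that $\trdeg_\C\mathbb K=e$ and that $x_1$ is transcendental over $\mathbb K$. This has two consequences.
\begin{enumerate}
\item[(1)] A trigonometric polynomial that vanishes along the arc vanishes on $E$.
\item[(2)] We have $\one\in E_0$. Otherwise some linear form with $\ell(\one)=1$ would be constant on $E$, and $x_1=\ell(x)-\ell(x-x_1\one)$ would be algebraic over $\mathbb K$.
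\end{enumerate}

By (2), the affine space $A=\Delta E-2\pi p$ has dimension $e-1$, so its linear span $F$ has dimension at most $e$. Along the arc $k\sin x\in A$. By (1), $\sin x\in F$ for every $x\in E$. Differentiating gives $(\cos x)E_0\subset F$, and replacing $x$ by $x+\frac\pi2\one$ gives $(\sin x)E_0\subset F$.

Choose $x\in E$ with all $\cos x_j\neq0$. Then $F=(\cos x)E_0$ has dimension $e$, and $(\tan x)E_0\subset E_0$. So $E_0$ contains every polynomial in $\tan x$. By interpolation, it contains $\arctan(\tan x)$. Thus $E$ contains the point $x^*=x-\arctan(\tan x)\in\pi\Z^n$.

Since $\dim F>\dim A$, we have $0\notin A$, and some linear form $\ell$ equals $1$ on $A$. Along the arc, $k\,\ell(\sin x)=1$. Therefore the trigonometric polynomial
\[
\ell(\sin x)^n\left[\tau\left(\frac{\cos x}{\ell(\sin x)}\right)-c\right]
\]
vanishes along the arc, and by (1) on all of $E$. But its value at $x^*$ is $\prod_j\cos x_j^*=\pm1$. This contradiction proves nondegeneracy outside a countable set of $k$.

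The fixed point $(\pi,0)$ has trace $2-k$, so it is elliptic for $0<k<4$. The rest of (b) follows from Theorems~\ref{thm:escape} and \ref{thm:mixing} and Proposition~\ref{pro:holes}. \qed

\subsection{Generic open systems - proof of Theorem~\ref{thm:generic}}
\label{generic}

Let $P^\circ_T(t)$ be the area of the set of points of $U$ whose iterates $0,\ldots,t$ under $T$ avoid $\bH$. Then $P^\circ_T(t)\leq P(t)$. This set is defined by conditions that are open in the pair (map, point), so $P^\circ_T(t)$ is lower semicontinuous in $T$. The main step is to release a fixed amount of mass arbitrarily slowly.

\begin{Pro}
\label{pro:release}
Let $T\in\cT_H$, let $r\geq1$, and let $\mathcal V$ be a $C^r$ neighborhood of $T$. There is $\alpha>0$ such that for every $t$, some smooth area-preserving map $T'\in\mathcal V$ satisfies $P^\circ_{T'}(t)\geq\alpha$.
\end{Pro}

Assume this for the moment. For each $t_0$, the set of $T\in\cN_H$ such that $P_T^\circ(t)>\epsilon_t$ for some $t\geq t_0$ is open. It is dense, because $\cT_H$ is dense in $\cN_H$ and $\epsilon_t<\alpha$ for large $t$. The intersection of these sets over $t_0$ is residual, which proves Theorem~\ref{thm:generic}.

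\begin{proof}[Proof of Proposition~\ref{pro:release}]
Fix an even integer $d>r$ and an odd integer $n>d+1$. Constants denoted by $C$ depend only on $d$ and $n$. We shall choose small numbers $\sigma$ and $s$, a large integer $k$, and small numbers $\rho$ and $\delta$, in this order. Only $\delta$ will depend on $t$.

\medskip\noindent
{\em Step 1. A homoclinic band.} By \cite{GST}, an area-preserving map with a homoclinic tangency can be approximated in $C^r$ by smooth area-preserving maps for which the same saddle has a tangency of any prescribed order. The new tangent orbit is produced in an arbitrarily small neighborhood of the closure of the old one. A tangency of order greater than $r$ can be flattened by a further $C^r$-small Hamiltonian perturbation. So we may assume that $W^u(z)$ and $W^s(z)$ share an arc, called a band, whose orbit stays away from $\bH$. Condition (i) is open and still holds.

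Let $G$ be an iterate of $T$ that fixes $z$ and has eigenvalues $\kappa^{\pm1}$ there, with $\kappa>1$. By Sternberg's theorem \cite{St}, there are smooth symplectic coordinates near $z$ in which
\[
G(x,y)=\left(x/\varkappa(xy),\,y\,\varkappa(xy)\right),\qquad\varkappa(0)=\kappa .
\]
We may take the band to be $\{0\}\times J$, where $J$ is a short closed interval with interior point $y_0$. Some iterate $G^{n_0}$ maps it into the local stable manifold: $G^{n_0}(0,y)=(b(y),0)$ with $b'\neq0$. By preservation of area, the second component of $G^{n_0}(x,y)$ is $-x/b'(y)+O(x^2)$.

By (i), there is a point $(0,y_*)$ of the local unstable manifold whose forward orbit enters $H$. Its orbit does not meet the band. Fix a thin neighborhood $W$ of the band whose closure is disjoint from the backward orbit of $(0,y_*)$, from its forward orbit up to a visit to $H$, and from all other iterates of the band. All further perturbations are supported in $W$.

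\medskip\noindent
{\em Step 2. The return map.} Let $\Phi$ be a Hamiltonian diffeomorphism supported in $W$ and given by
\[
\Phi(x,y)=(x+\kappa^{-k}\phi(y),\,y)
\]
near the part of the band used below. If $\phi$ ranges over a bounded subset of $C^\infty$, we can choose $\Phi$ so that it tends to the identity in $C^\infty$ as $k\to+\infty$.

Write $x=\kappa^{-k}u$, and consider the orbits of $T\circ\Phi$ that follow $G^kG^{n_0}\Phi$. On these orbits $\varkappa(xy)^k=\kappa^k(1+O(k\kappa^{-k}))$, together with derivatives in the variables $(u,y)$. Hence, as $k\to+\infty$, this map converges in $C^\infty$ to
\begin{equation}
\label{eq:return}
(u,y)\mapsto\left(b(y),\,-\frac{u+\phi(y)}{b'(y)}\right).
\end{equation}
We use this only when the last coordinate is close to $y_0$ or to $y_*$. In both cases the orbit does not meet $W$ at intermediate times. In the first case it also avoids $\bH$.

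Now rescale, setting
\[
y=y_0+s\eta,\qquad u=b(y_0)+sb'(y_0)\xi,\qquad\phi(y)=-b(y_0)-b'(y)y_0-sb'(y_0)\psi(\eta).
\]
In the coordinates $(\xi,\eta)$, the return map is area-preserving and equals $S(\xi-\psi(\eta),\eta)$, where $S$ does not depend on $\psi$. By \eqref{eq:return}, $S$ is arbitrarily close to $(\xi,\eta)\mapsto(\eta,-\xi)$ in $C^\infty$ on any given compact set, provided $s$ is small and then $k$ is large.

\medskip\noindent
{\em Step 3. A flat periodic point.} Let $\theta=2\pi/n$ and $A(\xi,\eta)=(\eta,-\xi+2\eta\cos\theta)$, so that $A^n$ is the identity. For $1\leq i\leq n$, let $\ell_i$ be the linear form $\eta\circ A^{i-1}$. Since $n$ is odd, these forms are pairwise non-proportional. Hence their $j$th powers span the homogeneous polynomials of degree $j$ for every $j\leq d+1$. Thus each polynomial $Q$ of degree at most $d+1$ with $Q(0)=0$ can be written as
\[
Q=\sum_{i=1}^nQ_i\circ\ell_i,
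\]
with one-variable polynomials $Q_i$ that depend linearly on $Q$.

Choose $M$ such that $|\ell_i|\leq M/4$ on the disc of radius $2$. Set $c_i=iM$ for $1\leq i\leq n$, with indices taken modulo $n$, and define
\[
\psi(c_i+\eta)=c_{i-1}+c_{i+1}+2\eta\cos\theta+Q_i'(\eta)\qquad\text{for }|\eta|\leq M/3 .
\]
The limiting return map sends $(c_{i-1},c_i)+(\xi,\eta)$ to $(c_i,c_{i+1})+A(\xi-Q_i'(\eta),\eta)$. Let $F$ be the composition of $n$ actual returns, in coordinates centered at $(c_n,c_1)$. In the limit, $F$ is the composition of the time-one maps of the Hamiltonians $Q_i\circ\ell_i$.

For small $Q$, the map $F:(\xi,\eta)\mapsto(\bar\xi,\bar\eta)$ is close to the identity. It has a generating function $h$ on the unit disc, with $h(0)=0$ and
\begin{equation}
\label{eq:generating}
\bar\xi=\xi-\partial_2h(\bar\xi,\eta),\qquad\bar\eta=\eta+\partial_1h(\bar\xi,\eta).
\end{equation}
The function $h$ depends continuously on $Q$, and $\|h-Q\|_{C^{d+2}}\leq C|Q|^2+o(1)$, where $o(1)$ comes from Step 2. We choose $s$ and $k$ so that this term is at most $\sigma^2$.

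Write $w=(\bar\xi,\eta)$ and let $h_0(w)=\bar\xi\,|w|^d$. Denote by $jh$ the Taylor polynomial of $h$ at $0$ of degree $d+1$. For small $\sigma$, the map $Q\mapsto Q-jh+\sigma h_0$ sends the ball $|Q-\sigma h_0|\leq\sigma$ into itself. At a fixed point, which exists by Brouwer's theorem, we have
\[
h=\sigma h_0+\cE,\qquad j\cE=0,\qquad\|\cE\|_{C^{d+2}}\leq C\sigma^2 .
\]

\medskip\noindent
{\em Step 4. Slowing down.} Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty)$. For $0<\delta<1$, define
\[
\tilde h(w)=\sigma\big[\delta+(1-\delta)\chi(|w|/\rho)\big]h_0(w)+\chi(|w|/2\rho)\,\cE(w),
\]
and let $\tilde F$ be the map generated by $\tilde h$. We have $\tilde h=h$ for $|w|\geq4\rho$, and $\|\tilde h-h\|_{C^d}=O(\rho)$ uniformly in $\delta$. So $\Theta=F^{-1}\circ\tilde F$ is supported in a small disc about $(c_n,c_1)$, and it tends to the identity in $C^r$ as $\rho\to0$, uniformly in $\delta$. For the map $T\circ\Phi\circ\Theta$, the composition of $n$ returns is $\tilde F$.

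Note that $\partial_1h_0\geq|w|^d$ and $|\partial_2h_0|\leq\frac d2|w|^d$. Moreover, $h_0$ and $\partial_1\chi(|w|/\rho)$ both have the sign of $\bar\xi$. For small $\sigma$, it follows that $\partial_1\tilde h>0$ for $w\neq0$, and
\begin{equation}
\label{eq:cone}
\tfrac\sigma2|w|^d\leq\partial_1\tilde h\leq C\sigma,\qquad|\partial_2\tilde h|\leq2d\,\partial_1\tilde h\qquad\text{for }2\rho\leq|w|\leq1 .
\end{equation}
By \eqref{eq:generating}, $\eta$ strictly increases along every orbit of $\tilde F$ other than the origin.

Let $D$ be the disc of radius $\rho/2$ about the origin. On the disc of radius $\rho$, the map $\tilde F$ moves points by $O(\delta)$. Hence, given $t$, we can choose $\delta$ so that all points of $D$ stay in that disc for $t$ iterates of $\tilde F$. In particular, they avoid $\bH$ up to time $t$.

Let $a=1/(20d)$. Applying \eqref{eq:cone} after the last step with $|w|<2\rho$, we see that an orbit from $D$ satisfies $|\xi|\leq2\rho+2d(\eta+\rho)<\frac12$ as long as $\eta\leq2a$. Since $\eta$ strictly increases, Poincar\'e recurrence shows that almost every orbit from $D$ eventually reaches $\eta>2a$.

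\medskip\noindent
{\em Step 5. Opening an exit.} Let $\beta=\sigma a^d/6$. By \eqref{eq:cone}, $\eta$ increases by at least $3\beta$ at each step starting with $\eta\in[a,2a]$. For small $\sigma$, every step is shorter than $a/2$, and $2\beta<a/2$. So each orbit from $D$ skips at least one of the two intervals
\[
I_0=(a,a+\beta),\qquad I_1=(a+\beta,a+2\beta).
\]
For some $i\in\{0,1\}$, the points whose orbits skip $I_i$ form at least half of $D$.

We now modify $\phi$ on the interval where $\inf I_i<\eta<3a$, in the coordinates centered at $(c_n,c_1)$. We require that
\[
\phi(y)=-b(y_0)-b'(y)y_*\qquad\text{for}\quad\sup I_i\leq\eta\leq2a .
\]
Once $\sigma$ and $s$ are fixed, the functions $\phi$ obtained for all our choices of $Q$ and $i$ can be taken in a bounded subset of $C^\infty$ that does not depend on $k$, $\rho$ or $\delta$. Let $T'=T\circ\Phi\circ\Theta$, with $\Phi$ defined by this modified $\phi$ and with $\Theta$ unchanged. If $k$ is large and $\rho$ is small, then $T'\in\mathcal V$ for every $\delta$ and both values of $i$.

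An orbit from $D$ that skips $I_i$ follows $\tilde F$ until it first has $\eta\geq\sup I_i$, and at that moment $\eta\leq2a$. By \eqref{eq:return}, the next passage near the saddle takes it to a point with $x=O(\kappa^{-k})$ and $y=y_*+O(s)+o(1)$. For small $s$ and large $k$, it then follows the orbit of $(0,y_*)$ into $H$ without meeting $W$.

Thus at least half of $D$ escapes under $T'$, and avoids $\bH$ up to time $t$. The area of $D$ in $X$ does not depend on $\delta$, so the proposition holds with $\alpha=m(D)/2$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AFM} O.~Alus, S.~Fishman and J.D.~Meiss, \emph{Universal exponent for transport in mixed Hamiltonian dynamics}, Phys. Rev. E {\bf 96} (2017), 032204.

\bibitem{Ar1} M.-C.~Arnaud, \emph{The link between the shape of the irrational Aubry--Mather sets and their Lyapunov exponents}, Ann. of Math. {\bf 174} (2011), 1571--1601.

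\bibitem{Ar2} M.-C.~Arnaud, \emph{Boundaries of instability zones for symplectic twist maps}, J. Inst. Math. Jussieu {\bf 13} (2014), 19--41.

\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. {\bf 93} (1971), 252--268.

\bibitem{BP} L.~Barreira and Ya.~Pesin, \emph{Nonuniform Hyperbolicity}, Cambridge University Press, 2007.

\bibitem{Bi} G.D.~Birkhoff, \emph{Surface transformations and their dynamical applications}, Acta Math. {\bf 43} (1922), 1--119.

\bibitem{BFN} A.~Bounemoura, B.~Fayad and L.~Niederman, \emph{Superexponential stability of quasi-periodic motion in Hamiltonian systems}, Comm. Math. Phys. {\bf 350} (2017), 361--386.

\bibitem{BCS} J.~Buzzi, S.~Crovisier and O.~Sarig, \emph{Measures of maximal entropy for surface diffeomorphisms}, Ann. of Math. {\bf 195} (2022), 421--508.

\bibitem{CM} N.~Chernov and R.~Markarian, \emph{Ergodic properties of Anosov maps with rectangular holes}, Bol. Soc. Bras. Mat. {\bf 28} (1997), 271--314.

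\bibitem{CS} B.V.~Chirikov and D.L.~Shepelyansky, \emph{Correlation properties of dynamical chaos in Hamiltonian systems}, Physica D {\bf 13} (1984), 395--400.

\bibitem{CK} G.~Cristadoro and R.~Ketzmerick, \emph{Universality of algebraic decays in Hamiltonian systems}, Phys. Rev. Lett. {\bf 100} (2008), 184101.

\bibitem{DF} M.F.~Demers and B.~Fernandez, \emph{Escape rates and singular limiting distributions for intermittent maps with holes}, Trans. Amer. Math. Soc. {\bf 368} (2016), 4907--4932.

\bibitem{DT} M.F.~Demers and M.~Todd, \emph{Slow and fast escape for open intermittent maps}, Comm. Math. Phys. {\bf 351} (2017), 775--835.

\bibitem{DWY1} M.F.~Demers, P.~Wright and L.-S.~Young, \emph{Escape rates and physically relevant measures for billiards with small holes}, Comm. Math. Phys. {\bf 294} (2010), 353--388.

\bibitem{DWY2} M.F.~Demers, P.~Wright and L.-S.~Young, \emph{Entropy, Lyapunov exponents and escape rates in open systems}, Ergodic Theory Dynam. Systems {\bf 32} (2012), 1270--1301.

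\bibitem{Det} C.P.~Dettmann, \emph{Recent advances in open billiards with some open problems}, arXiv:1007.4166.

\bibitem{Du1} P.~Duarte, \emph{Plenty of elliptic islands for the standard family of area preserving maps}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 11} (1994), 359--409.

\bibitem{Du2} P.~Duarte, \emph{Elliptic isles in families of area-preserving maps}, Ergodic Theory Dynam. Systems {\bf 28} (2008), 1781--1813.

\bibitem{Duv} J.~Duvall, \emph{Survivor-conditioned renewal laws and observable bounds for open intermittent maps}, arXiv:2606.27488.

\bibitem{GT} V.~Gelfreich and D.~Turaev, \emph{Universal dynamics in a neighborhood of a generic elliptic periodic point}, Regul. Chaotic Dyn. {\bf 15} (2010), 159--164.

\bibitem{GST} S.~Gonchenko, D.~Turaev and L.~Shilnikov, \emph{Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps}, Nonlinearity {\bf 20} (2007), 241--275.

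\bibitem{Kar} C.F.F.~Karney, \emph{Long-time correlations in the stochastic regime}, Physica D {\bf 8} (1983), 360--380.

\bibitem{Kat} A.~Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES {\bf 51} (1980), 137--173.

\bibitem{KLN} A.~Koropecki, P.~Le Calvez and M.~Nassiri, \emph{Prime ends rotation numbers and periodic points}, Invent. Math. {\bf 199} (2015), 339--421.

\bibitem{LC} P.~Le Calvez, \emph{Propri\'et\'es dynamiques des r\'egions d'instabilit\'e}, Ann. Sci. \'Ecole Norm. Sup. {\bf 20} (1987), 443--464.

\bibitem{Ma1} J.N.~Mather, \emph{Invariant subsets for area preserving homeomorphisms of surfaces}, Adv. in Math. Suppl. Stud. {\bf 7B} (1981), 531--562.

\bibitem{Ma2} J.N.~Mather, \emph{Variational construction of orbits of twist diffeomorphisms}, J. Amer. Math. Soc. {\bf 4} (1991), 207--263.

\bibitem{MO} J.D.~Meiss and E.~Ott, \emph{Markov-tree model of intrinsic transport in Hamiltonian systems}, Phys. Rev. Lett. {\bf 55} (1985), 2741--2744.

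\bibitem{MG} A.~Morbidelli and A.~Giorgilli, \emph{Superexponential stability of KAM tori}, J. Stat. Phys. {\bf 78} (1995), 1607--1617.

\bibitem{OC1} F.~Oliveira and G.~Contreras, \emph{No elliptic points from fixed prime ends}, arXiv:2205.14768.

\bibitem{OC2} F.~Oliveira and G.~Contreras, \emph{The ideal boundary and the accumulation lemma}, preprint (2022).

\bibitem{OAI} OpenAI, \emph{Positive metric entropy for the standard map at large parameters}, preprint (2026), github.com/openai/math.

\bibitem{PY} G.~Pianigiani and J.~Yorke, \emph{Expanding maps on sets which are almost invariant: decay and chaos}, Trans. Amer. Math. Soc. {\bf 252} (1979), 351--366.

\bibitem{Ro} R.C.~Robinson, \emph{Generic properties of conservative systems}, Amer. J. Math. {\bf 92} (1970), 562--603.

\bibitem{Sl} S.~Slijep\v{c}evi\'c, \emph{Positivity of metric entropy of the standard map at large parameters}, arXiv:2611.09361.

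\bibitem{St} S.~Sternberg, \emph{The structure of local homeomorphisms, III}, Amer. J. Math. {\bf 81} (1959), 578--604.

\bibitem{Su} Y.~Su, \emph{Polynomial escape rates via maximal large deviations}, arXiv:2404.09076.

\bibitem{Tu} D.~Turaev, \emph{Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps}, Nonlinearity {\bf 16} (2003), 123--135.

\bibitem{Us} S.~Ushiki, \emph{Sur les liaisons-cols des syst\`emes dynamiques analytiques}, C. R. Acad. Sci. Paris {\bf 291} (1980), 447--449.

\bibitem{WS} C.~Wang and Y.~Su, \emph{Conditional limit theorems for open intermittent dynamical systems}, arXiv:2610.21175.

\bibitem{WHK} M.~Weiss, L.~Hufnagel and R.~Ketzmerick, \emph{Universal power-law decay in Hamiltonian systems?}, Phys. Rev. Lett. {\bf 89} (2002), 239401.

\bibitem{Yo} L.-S.~Young, \emph{Large deviations in dynamical systems}, Trans. Amer. Math. Soc. {\bf 318} (1990), 525--543.

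\end{thebibliography}

\end{document}
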